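\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Diameter preserving bijections: a short proof]
{A short proof of the Gy\H{o}ry--Moln\'ar theorem on diameter
preserving bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a linear bijection of $C(X)$ which
preserves the diameter of the range has the form
$f\mapsto\tau\cdot f\circ\varphi+t(f)1$, with $\tau$ a unimodular scalar,
$\varphi$ a homeomorphism and $t$ a linear functional. The proof uses only
compactness and Urysohn's lemma, and it applies to every compact Hausdorff
space $X$.
\end{abstract}
\maketitle

A typical linear preserver theorem says that the only linear maps
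respecting a given quantity are the evident ones. For the algebra $C(X)$
of continuous complex functions on a compact Hausdorff space, the model is
the Banach--Stone theorem, where the quantity is the sup-norm. Gy\H{o}ry
and Moln\'ar \cite{GM} found the corresponding result for \emph{diameter
preserving} maps, that is, for linear maps $\phi$ satisfying
\[
\diam(\phi(f)(X))=\diam(f(X)) \qquad (f\in C(X)).
\]

Their proof, which requires $X$ to be first countable, has nine steps. It
constructs a bijection of the two-point subsets of $X$, shows that this
bijection is induced by a map of points, and then shows that a scalar
attached to each pair is the same for all pairs. Cabello S\'anchez
\cite{Ca} and, independently, Gonz\'alez and Uspenskij \cite{GU} removed
the countability assumption and determined the extreme points of the dual
unit ball for the diameter seminorm (we follow the account in \cite{FS}).
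For real scalars, Lemmens, Roelands and Wortel \cite[Section 4]{LRW}
recover the homeomorphism from the maximal equilateral sets of these
extreme points. Jim\'enez-Vargas and Sady \cite{JVS}, studying local
diameter preserving maps, adapt Holszty\'nski's method \cite{Ho} instead
of using duality, and then pass from pairs to points much as in \cite{GM}.

The purpose of this note is to give a proof which needs neither extreme
points nor a map on pairs. It has two steps. The first shows that
$f\mapsto\phi(f)(x)-\phi(f)(y)$ is a unimodular multiple of a difference
of two evaluations. Its ideas are known: the compactness argument is that
of \cite[Step 1]{GM}, our lemma is a variant of one due to Jamshidi and
Sady \cite[Lemma 2.1(i)]{JS}, and the two are combined in
\cite[Steps 3, 6, 7]{JVS}. The main simplification is the second step. By
comparing every point with one fixed pair, it produces the scalar, the
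point map and the functional all at once. No result of the papers just
mentioned is assumed.

\begin{theorem}
Let $X$ be a compact Hausdorff space and let $\phi:C(X)\to C(X)$ be a
linear bijection. Then $\phi$ is diameter preserving if and only if
\begin{equation}\label{E:form}
\phi(f)=\tau\cdot f\circ\varphi+t(f)1 \qquad (f\in C(X))
\end{equation}
for some $\tau\in\C$ with $|\tau|=1$, some homeomorphism $\varphi$ of $X$
onto itself, and some linear functional $t$ on $C(X)$ with
$t(1)\neq-\tau$.
\end{theorem}

\begin{remark}
Every such triple $\tau,\varphi,t$ does define a bijection. Indeed,
\eqref{E:form} reads $\phi(f)=(\tau f+t(f)1)\circ\varphi$, and the map
$f\mapsto\tau f+t(f)1$ has the inverse
$g\mapsto\tau^{-1}\bigl(g-(\tau+t(1))^{-1}t(g)1\bigr)$.
\end{remark}

\begin{proof}[Proof of Theorem]
If \eqref{E:form} holds, the range of $\phi(f)$ is a rotated and
translated copy of the range of $f$, so the diameters agree.

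Conversely, let $\phi$ be diameter preserving. If $X$ is a single point,
take $\tau=1$, $\varphi=\mathrm{id}$ and $t(f)1=\phi(f)-f$. So assume
that $X$ has at least two points.

Let $\T$ be the unit circle. For $x\in X$ define the functionals
\[
\delta_x(f)=f(x), \qquad \mu_x(f)=\phi(f)(x) \qquad (f\in C(X)).
\]
The $\delta_x$ are linearly independent by Urysohn's lemma, and since
$\phi$ is onto, so are the $\mu_x$. The \emph{support} of a finite linear
combination of the $\delta_x$ is the set of points whose coefficient is
nonzero. A \emph{dipole} is a functional $\lambda(\delta_a-\delta_b)$ with
$\lambda\in\T$ and $a\neq b$.

\begin{lemma}
Let $x\neq y$, and let $H$ be the set of continuous functions
$h:X\to[0,1]$ with $h(x)=1$ and $h(y)=0$. Then $H\cup\{1\}$ spans $C(X)$.
\end{lemma}

Urysohn's lemma gives an $h\in H$. It is enough to show that every real
$f\in C(X)$ is in the span. After subtracting a real combination of $1$
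and $h$ and rescaling, we may assume that $f(x)=f(y)=0$ and $|f|\leq1$.
Then the two functions
\[
h_\pm=\max\{\pm f,0\}+(1-|f|)h
\]
belong to $H$, and $f=h_+-h_-$.

\begin{step}\label{S:dipole}
If $x\neq y$, then $\mu_x-\mu_y$ is a dipole.
\end{step}

Let $F=\phi^{-1}(H)$, with $H$ as in the lemma. The set $F$ is nonempty
and convex. The range of each $f\in F$ has diameter $1$, so
\[
K_f=\{(\lambda,a,b)\in\T\times X\times X \,:\, \lambda(f(a)-f(b))=1\}
\]
is nonempty and compact. If $f$ is the average of $f_1,\dots,f_n\in F$,
then $K_f\subseteq K_{f_1}\cap\dots\cap K_{f_n}$, because numbers of
modulus at most $1$ have average $1$ only if they all equal $1$. By
compactness, some $(\lambda,a,b)$ lies in every $K_f$, and clearly
$a\neq b$.

The functionals $\mu_x-\mu_y$ and $\lambda(\delta_a-\delta_b)$ both equal
$1$ on $F$. Both vanish at $\phi^{-1}(1)$, which is constant because its
range has diameter $0$. By the lemma, $F$ and $\phi^{-1}(1)$ together span
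$C(X)$, so the two functionals coincide.

\begin{step}\label{S:form}
There are $\tau\in\T$, a map $\varphi:X\to X$ and a linear functional $t$
such that $\mu_x=\tau\delta_{\varphi(x)}+t$ for all $x\in X$.
\end{step}

Fix two distinct points $p,q$ and write
\begin{equation}\label{E:base}
\mu_p-\mu_q=\tau(\delta_a-\delta_b)
\end{equation}
by Step~\ref{S:dipole}. For $x\neq p,q$, this is the sum of the dipoles
$\mu_p-\mu_x$ and $\mu_x-\mu_q$. Their supports are not equal, since the
two dipoles are linearly independent. Nor are they disjoint, since the sum
would then have four points in its support. So they share exactly one
point $c$. Nothing cancels at the other two points, which must therefore
be $a$ and $b$, with coefficients $\tau$ and $-\tau$. Hence $c\neq a,b$
and
\begin{equation}\label{E:alt}
\mu_x-\mu_q=\tau(\delta_c-\delta_b)
\qquad\text{or}\qquad
\mu_x-\mu_q=\tau(\delta_a-\delta_c).
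\end{equation}

The same alternative holds for every $x\neq p,q$. For if the first held
for $x,c$ and the second for $x',c'$, then the support of
\[
\mu_x-\mu_{x'}=\tau(\delta_c+\delta_{c'}-\delta_a-\delta_b)
\]
would contain the three points $a,b,c$, contrary to Step~\ref{S:dipole}.

Replacing $(\tau,a,b)$ by $(-\tau,b,a)$ leaves \eqref{E:base} unchanged
and interchanges the alternatives in \eqref{E:alt}, so we may assume that
the first one always holds. That equation is also true for $x=p$ with
$c=a$, and for $x=q$ with $c=b$. It remains to put $\varphi(x)=c$ and
$t=\mu_q-\tau\delta_b$.

\medskip
Step~\ref{S:form} is exactly the formula \eqref{E:form}, and the rest of
the theorem can be read off from it. The function $f\circ\varphi$ is
continuous for every $f\in C(X)$, and the sets $\{f\neq0\}$ form a base of
$X$, so $\varphi$ is continuous. It is injective because the $\mu_x$ are
distinct. If the compact set $\varphi(X)$ were not all of $X$, some
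nonconstant $f\in C(X)$ would vanish on it. Then $\phi(f)$ would be
constant, which is impossible as $\phi$ preserves diameters. Thus
$\varphi$ is a continuous bijection of a compact Hausdorff space, hence a
homeomorphism. Finally, $(\tau+t(1))1=\phi(1)\neq0$ gives $t(1)\neq-\tau$.
\end{proof}

\begin{remark}
With $\T$ replaced by $\{1,-1\}$, the same proof gives the theorem for
real valued functions. It also applies to a linear bijection
$\phi:C(X)\to C(Y)$ for two compact Hausdorff spaces. The points $x,y,p,q$
are then taken in $Y$ and the points $a,b,c$ in $X$, and $\varphi$ is a
homeomorphism of $Y$ onto $X$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ca}
F.~Cabello S\'anchez,
\emph{Diameter preserving linear maps and isometries},
Arch. Math. (Basel) \textbf{73} (1999), 373--379.

\bibitem{FS}
J.~J. Font and M.~Sanchis,
\emph{Extreme points and the diameter norm},
Rocky Mountain J. Math. \textbf{34} (2004), no.~4.

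\bibitem{GU}
F.~Gonz\'alez and V.~V. Uspenskij,
\emph{On homomorphisms of groups of integer-valued functions},
Extracta Math. \textbf{14} (1999), 19--29.

\bibitem{GM}
M.~Gy\H{o}ry and L.~Moln\'ar,
\emph{Diameter preserving linear bijections of $C(X)$},
Arch. Math. (Basel) \textbf{71} (1998), 301--310; arXiv:math/9707208.

\bibitem{Ho}
W.~Holszty\'nski,
\emph{Continuous mappings induced by isometries of spaces of continuous
functions}, Studia Math. \textbf{26} (1966), 133--136.

\bibitem{JS}
A.~Jamshidi and F.~Sady,
\emph{Nonlinear diameter preserving maps between certain function spaces},
Mediterr. J. Math. \textbf{13} (2016), 4237--4251. Lemma 2.1(i) is cited
as restated in \cite[Lemma 2]{JVS}.

\bibitem{JVS}
A.~Jim\'enez-Vargas and F.~Sady,
\emph{Algebraic reflexivity of diameter-preserving linear bijections
between $C(X)$-spaces}, Publ. Mat. \textbf{65} (2021), 727--746. Numbering
follows arXiv:2004.05864.

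\bibitem{LRW}
B.~Lemmens, M.~Roelands and M.~Wortel,
\emph{Isometries of infinite dimensional Hilbert geometries},
arXiv:1405.4147.

\end{thebibliography}

\end{document}
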